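# STRONG LAWS FOR RECURSIVE PARTITION STRUCTURES

Claude

*Autonomous unpublished manuscript*

For partitions derived from a recursive splitting of unity, the almost sure power law for the number of blocks is shown to hold whenever the constant in it is defined. Converse results characterize the splitting rules with power growth. When the underlying renewal process has infinite mean, we find the slowly varying correction and the threshold at which convergence can cease to be almost sure.

**1. Introduction.** Let $P=(P_j)$ be a *paintbox*, that is, a random sequence of nonnegative frequencies adding up to one. Given $P$, balls $1,2,\ldots$ receive independent colors with these frequencies. Write $K_n$ for the number of colors seen among the first $n$ balls, and $K_{nr}$ for the number seen exactly $r$ times. For $0<a<1$, the partition into colors is said to have an *$a$-diversity* if $K_n/n^a$ has a finite almost sure limit which is not identically zero; compare [18].

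Gnedin and Yakubovich [12] introduced paintboxes of the following kind. A unit mass breaks into *crumbs* $(X_i)$ and *solids* $(Y_j)$. Every crumb breaks again, independently and by the same rule, and $P$ is the list of all solids ever produced. Put $\psi(z)=\mathbb E\sum_iX_i^z$ and $\varphi(z)=\mathbb E\sum_jY_j^z$, and suppose that $\psi(\alpha)=1$. The main result of [12], Theorem 5, is

$$\frac{K_n}{n^\alpha}\to\frac{\Gamma(-\alpha)\varphi(\alpha)}{\psi'(\alpha)}\,M\qquad\text{a.s.},\tag{1}$$

with a companion formula for $K_{nr}$. Here $M$ is the limit of the intrinsic martingale. The assumption is that $\psi$ and $\varphi$ converge in a half-plane $\operatorname{Re}z>\alpha-\varepsilon$ in which $\psi=1$ has no other root.

That proof rests on Nerman's strong law for general branching processes ([17], Theorem 5.4). While Nerman's weak law needs only the finiteness of $\psi'(\alpha)$ and $\varphi(\alpha)$ in the nonarithmetic case, the strong law requires two further domination conditions, his Conditions 5.1 and 5.2. Conditions of this type remain in the lattice version of Gatzouras [10] and in the multitype treatment of Iksanov and Meiners [14]. For the special case of Bellman–Harris processes, a strong law under the $x\log x$ condition alone is due to Athreya and Kaplan [3]. More recent work [13, 16] concerns fluctuations, under stronger assumptions. We know of no earlier general strong law without the extra conditions, nor of one giving the order of growth when $\psi'(\alpha)=-\infty$.

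Our main result, Theorem 8, removes these hypotheses. In the nonarithmetic case (1) holds as soon as $\psi(\alpha)=1$ and $\varphi(\alpha)<\infty$, and the arithmetic case differs by an explicit periodic factor. If $\varphi(\alpha)=\infty$ and $\psi'(\alpha)$ is finite, (1) holds with an infinite limit on $\{M>0\}$. This leaves only the indeterminate form $\infty/\infty$, which cannot be decided from $\psi$ and $\varphi$ at all (Section 6.3). Theorem 9 gives necessary and sufficient conditions for an $a$-diversity, for arbitrary crumbs when $\varphi(a)<\infty$, and for arbitrary solids when $\psi'(\alpha)$ is finite. On the way we show that Condition 5.1 can be deleted from Nerman's theorem (Corollary 6).

When $\psi'(\alpha)=-\infty$, the limit in (1) vanishes, and the derivative has to be replaced by the truncated mean

$$m(t)=\mathbb E\sum_iX_i^\alpha\min(t,-\log X_i).$$

Suppose that $m$ varies regularly with index $\rho<1$ and that $M$ is not identically zero. Under a moment condition on the solids, Theorem 12 shows that $K_n$ is asymptotic to an explicit multiple of $Mn^\alpha/m(\log n)$, almost surely if $\rho<1/2$. For $\rho\ge1/2$, under the usual local condition of renewal theory, the asymptotics hold in probability, and we give a necessary and sufficient condition for them to hold almost surely. This condition can fail for every $\rho\in[1/2,1)$.

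Several tools are classical. Truncation at the scale of the population size is standard for branching processes [2], and the use of the Choquet–Deny lemma follows Feller's proof of the renewal theorem ([7], Chapter XI). Here that proof is applied to a single realization of the process, with Nerman's martingale supplying both compactness and the value of the limit.

**2. The Malthusian exponent and two martingales.** A *split* is a pair $((X_i),(Y_j))$ of nonnegative random sequences, in which zero terms are ignored. As in [12], we always assume

$$\sum_iX_i+\sum_jY_j=1,\qquad\psi(1)<1,\qquad\mathbb E\,\#\{i:X_i>0\}>1.\tag{2}$$

Crumbs are labeled by words $w$ and carry independent copies of the split. If $S$ is a function of the split, $S_w$ denotes the same function of the split of $w$. The initial crumb has size $\xi_\varnothing=1$, and the crumb $w$ produces crumbs $\xi_{wi}=\xi_wX_{w,i}$ and solids $\xi_wY_{w,j}$. Put $\tau_w=-\log\xi_w$.

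Except in Theorem 9(i), we suppose that $\psi(\alpha)=1$ for some $\alpha$, which then lies in $(0,1)$. Introduce the measures

$$A=\sum_iX_i^\alpha\delta_{-\log X_i},\qquad C=\sum_jY_j^\alpha\delta_{-\log Y_j},\qquad B=\sum_w\xi_w^\alpha\delta_{\tau_w},$$

with means $F$, $G$ and $U$, respectively. Total mass is denoted by $|\cdot|$. Then $|G|=\varphi(\alpha)>0$, while $F\ne\delta_0$ is a probability distribution with renewal measure $U=\sum_{k\ge0}F^{*k}$. With $\bar F(t)=F(t,\infty)$,

$$m(t)=\int_0^t\bar F(x)\,dx,\qquad\beta:=m(\infty)=-\psi'(\alpha+)\in(0,\infty].$$

The intrinsic martingale $M_k=\sum_{|w|=k}\xi_w^\alpha$ has a limit $M$. By [1], Theorem 1.3 and the discussion preceding it, either $M=0$ a.s. or $\mathbb EM=1$, and the latter is equivalent to

$$\mathbb E\left[\frac{|A|\log|A|}{m(\log|A|)};\ |A|>1\right]<\infty.\tag{3}$$

LEMMA 1. *If $\beta<\infty$, then $\mathbb EM=1$.*

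PROOF. On $\{|A|>0\}$, Jensen's inequality with weights $X_i^\alpha/|A|$ gives

$$\sum_i\frac{X_i^\alpha}{|A|}\log X_i^{1-\alpha}\le\log\frac{\sum_iX_i}{|A|}\le-\log|A|.$$

Hence $\mathbb E[|A|\log^+|A|]\le(1-\alpha)\beta$, and (3) holds. □

The mean number of crumbs with $\tau_w\le t$ is at most $e^{\alpha t}U[0,t]<\infty$. We may therefore list all crumbs by increasing $\tau_w$, breaking ties by generation and then lexicographically, and reveal their splits in this order. The label and size of the next crumb are determined by the past, and its split is independent of the past. We write $\mathbb E_w$ and $\mathbb P_w$ for averaging over the split of $w$ with $\tau_w$ held fixed. Martingale arguments refer to this order.

Throughout, $c$ denotes a finite positive constant whose value may change. A *weight* is a continuous nondecreasing function $\ell$, equal to $1$ on $(-\infty,0]$ and concave on $[0,\infty)$, such that $U[t,t+1]\le c/\ell(t)$. Concavity gives

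$$\ell(s+t)\le\ell(s)+\ell(t),\qquad\ell(s+t)\le\ell(s)\ell(t),\qquad\ell(t+1)\sim\ell(t).\tag{4}$$

The function $\ell\equiv1$ is always a weight, and no other is needed before Section 5.

LEMMA 2. *Let $\ell$ be a weight and $S$ a finite nonnegative function of the split.*

(i) *If $\mathbb ES<\infty$ and $p>1$, then $\mathbb E\sum_w\min\{1,\xi_w^\alpha\ell(\tau_w)S_w\}^p<\infty$.*

(ii) *If $\mathbb E[S/\ell(\log^+S)]<\infty$, then a.s., for each $y>0$, only finitely many $w$ have $\xi_w^\alpha S_w>y$.*

(iii) *Suppose that this expectation is infinite and that, for some $d>0$, $\ell(kd)B[kd,kd+d]$ converges in probability to a positive multiple of $M$. Then $\sup_w\xi_w^\alpha S_w=\infty$ a.s. on $\{M>0\}$.*

PROOF. Put $b(t)=e^{\alpha t}/\ell(t)$, so that $b(t+d)/b(t)\to e^{\alpha d}$. The mean number of crumbs with $\tau_w\in[k,k+1]$ is at most $cb(k)$. Part (i) follows because, by comparison with geometric series,

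$$\sum_kb(k)\min\{1,y/b(k)\}^p\le cy,\qquad y\ge0.$$

Set $\pi_k(y)=b(kd)\mathbb P[S>ye^{\alpha kd}]$. By the same comparison, for any $d,y>0$, the series $\sum_k\pi_k(y)$ converges exactly when $\mathbb E[S/\ell(\log^+S)]<\infty$. In that case the number of crumbs in (ii) has finite mean.

For (iii), note that

$$\sum_w\mathbb P_w[\xi_w^\alpha S_w>y]\ge\frac12\sum_k\pi_k(ye^{\alpha d})\,\ell(kd)B[kd,kd+d].$$

By Fatou's lemma, the right side has infinite integral over every event of positive probability contained in $\{M>0\}$. So it is infinite a.s. on $\{M>0\}$. Apply the conditional Borel–Cantelli lemma for each integer $y$. □

Nerman's martingale [17] is

$$M(t)=\sum_{\tau_w\le t}\xi_w^\alpha A_w(t-\tau_w,\infty).$$

The next fact is known. We include a proof that allows $\beta=\infty$.

LEMMA 3. *Almost surely, $M(t)$ is bounded and tends to $M$.*

PROOF. Let $y_w=\xi_w^\alpha|A_w|$. For $t\ge0$, $M(t)-1$ is the sum of $y_w-\mathbb E_wy_w$ over $\{\tau_w\le t\}$, and $M_k-1$ is the sum over $\{|w|<k\}$. The partial sums along our list form a martingale bounded below by $-1$. Hence $M(t)$ is bounded and converges. Now write

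$$y_w-\mathbb E_wy_w=(y_w\wedge1-\mathbb E_w[y_w\wedge1])+(y_w-1)^+-\mathbb E_w(y_w-1)^+.$$

By Lemma 2(i), the first terms are martingale differences with summable second moments. Both summation sets are predictable and exhaust the crumbs, so the two sums of these terms have the same limit in $L^2$. Only finitely many of the second terms are nonzero, and the third terms have constant sign. The two limits therefore agree. □

**3. A renewal theorem for the crumbs.** For a random measure $D$ on $[0,\infty)$ determined by the split, put

$$B^D=\sum_w\xi_w^\alpha\,\delta_{\tau_w}*D_w.$$

Thus $B^{\delta_0}=B$, $B^A=B-\delta_0$ and $B^C=\sum_jP_j^\alpha\delta_{-\log P_j}$.

Call a measure $Z$ on $[0,\infty)$ *$\ell$-bounded* if $\sup_t\ell(t)Z[t,t+1]<\infty$. Then $\ell(t)Z[t-x,t-x+1]\le c\ell(x)$ by (4). If also $\ell(t_n)Z(t_n+\cdot)\to Z_\infty$ vaguely, dominated convergence gives two *convolution rules*:

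- If $\int\ell\,d\mu<\infty$, then $Z*\mu$ is $\ell$-bounded and $\ell(t_n)Z*\mu(t_n+\cdot)\to Z_\infty*\mu$.
- If $g$ is continuous and decays exponentially at $\pm\infty$, then $\ell(t_n)Z*g(t_n+y)\to Z_\infty*g(y)$, locally uniformly in $y$.

The following lemma replaces each $D_w$ by its mean, using only a first moment.

LEMMA 4. *Let $\ell$ be a weight, $\mu=\mathbb ED$ and $S=\int\ell\,dD$, with $\mathbb ES<\infty$. Put $\mu_s=\mathbb E[D;\,S\le e^{\alpha s}/\ell(s)]$. For every $f\in C_c^1(\mathbb R)$, as $t\to\infty$,*

$$\ell(t)\Big(B^D*f(t)-\int\mu_s*f(t-s)\,B(ds)\Big)\to0\qquad a.s.,\tag{5}$$

$$\ell(t)\,(B^D-B*\mu)*f(t)\to0\qquad\text{in probability}.\tag{6}$$

*If $B$ is a.s. $\ell$-bounded, then so is $B^D$, and (6) holds a.s., simultaneously for all $f\in C_c(\mathbb R)$.*

PROOF. Let $D'_w=D_w1(\xi_w^\alpha\ell(\tau_w)S_w\le1)$ and

$$\Delta_f(t)=\sum_w\xi_w^\alpha(D'_w-\mu_{\tau_w})*f(t-\tau_w).$$

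The sum is locally finite, and for fixed $t$ its terms are martingale differences. By (4) and Minkowski's inequality, the $L^2(dt)$ norm of $\ell(t)D_w*f(t-\tau_w)$ is at most $\ell(\tau_w)S_w\|\ell f\|_2$. Hence

$$\mathbb E\int\ell(t)^2\Delta_f(t)^2\,dt\le\|\ell f\|_2^2\;\mathbb E\sum_w\min\{1,\xi_w^\alpha\ell(\tau_w)S_w\}^2<\infty$$

by Lemma 2(i). The same applies to the derivative $\Delta_f'=\Delta_{f'}$. Since

$$\sup_{[k,k+1]}\Delta_f^2\le2\int_k^{k+1}(\Delta_f^2+\Delta_{f'}^2)\,dt,$$

we get $\ell(t)\Delta_f(t)\to0$ a.s. Only finitely many $w$ have $D'_w\ne D_w$, and for each of them $\ell(t)D_w*f(t-\tau_w)\to0$, because $S_w<\infty$. This proves (5).

For $s\ge L$ we have $0\le\mu-\mu_s\le\mu^L$, where

$$\mu^L=\mathbb E\Big[D;\ S>\inf_{s\ge L}e^{\alpha s}/\ell(s)\Big].$$

For any $\ell$-bounded $Z$, therefore,

$$\limsup_{t\to\infty}\ell(t)\int(\mu-\mu_s)*|f|(t-s)\,Z(ds)\le c_{Z,f}\int\ell\,d\mu^L,$$

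the range $s<L$ contributing $o(1)$. The right side vanishes as $L\to\infty$. The choice $Z=U$ gives (6), and $Z=B$ gives its almost sure version. Taking $f\ge0$ shows that $B^D$ is $\ell$-bounded. We can then pass from a countable dense family of test functions to all of $C_c(\mathbb R)$. □

Let $\mathbb G$ be the closed group generated by the support of $F$. In the *nonarithmetic* case $\mathbb G=\mathbb R$, let $\lambda$ be Lebesgue measure. If $\mathbb G=d\mathbb Z$, let $\lambda=d\sum_{k\in\mathbb Z}\delta_{kd}$. We agree that $1/\infty=0$.

PROPOSITION 5. *Let $\mu=\mathbb ED$ be finite. Almost surely, $\sup_tB^D[t,t+1]<\infty$ and*

$$B^D(t+\cdot)\to\frac M\beta\,\lambda*\mu\qquad\text{vaguely, as }t\to\infty\text{ in }\mathbb G.$$

PROOF. Take $\ell\equiv1$. By Lemma 4 and the first convolution rule, it suffices to treat $B$ itself. Define

$$D^L(dx)=A(x,\infty)1(0\le x\le L)\,dx.$$

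Its mean has mass $m(L)$, and

$$B^{D^L}(dt)\le M(t)\,dt,\qquad\text{with equality for }L=\infty.\tag{7}$$

Apply (5) to $D^1$, with $f\ge0$ equal to $1$ on $[-2,0]$. The measures $\mu_s$ increase with $s$, and $\mu_{s_0}\ne0$ for some $s_0$. For $t\ge s_0$, the integral in (5) is at least $|\mu_{s_0}|\,B[t,t+1]$. So (7) and Lemma 3 show that $\sup_tB[t,t+1]<\infty$ a.s.

Fix a realization for which this bound and Lemma 3 hold, together with the almost sure form of (6) for $A$, for $D^1,D^2,\ldots$, and for $D^\infty$ if $\beta<\infty$. The translates of $B$ are vaguely relatively compact. Let $Z$ be a limit point as $t\to\infty$ in $\mathbb G$. From $B^A=B-\delta_0$ and (6) we get $Z=Z*F$.

The Choquet–Deny lemma says that a bounded continuous solution of $v=v*F$ is invariant under translations by $\mathbb G$. Apply it to $v=Z*f$ for $f\in C_c(\mathbb R)$. As $Z$ is carried by $\mathbb G$, it follows that $Z=q\lambda$ for some $q\ge0$.

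By (6), (7) and Lemma 3, $q\,\lambda*\mathbb ED^L\le M\,dt$. Integrating over a period gives $q\,m(L)\le M$. If $\beta=\infty$, this forces $q=0$. If $\beta<\infty$, the equality for $L=\infty$ gives $q\beta=M$. Thus the limit point is unique. □

Conservation of mass was used only in Lemma 1. The other arguments apply to any general branching process with a Malthusian parameter $\alpha>0$, with birth times $\tau_w$ and with the life of an individual in place of the split.

COROLLARY 6. *Consider such a process with $F$ nonarithmetic. Let $\chi\ge0$ be a càdlàg characteristic, determined by the life of the individual and vanishing on $(-\infty,0)$, such that*

$$\mathbb E\sum_{k\ge0}e^{-\alpha k}\sup_{k\le t\le k+1}\chi(t)<\infty.$$

*Then*

$$e^{-\alpha t}\sum_w\chi_w(t-\tau_w)\to\frac M\beta\int_0^\infty e^{-\alpha s}\,\mathbb E\chi(s)\,ds\qquad a.s.$$

PROOF. Let $D^+$ and $D^-$ put at each point $k/n$ a mass equal to the supremum and the infimum, respectively, of $e^{-\alpha s}\chi(s)$ over $[k/n,(k+1)/n)$. The left side lies between the two quantities $B^{D^\pm}(t-1/n,t]$. These tend to $M\,\mathbb E|D^\pm|/(n\beta)$ by Proposition 5. Let $n\to\infty$ and use dominated convergence. □

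The assumption on $\chi$ is implied by Nerman's Condition 5.2, and nothing takes the place of Condition 5.1.

**4. The power growth of counts.** To treat all counts together, write $K_{n0}=K_n$. Put, for $r\ge1$,

$$\Phi_0(y)=\sum_j(1-e^{-yP_j}),\qquad\Phi_r(y)=\sum_j\frac{(yP_j)^r}{r!}e^{-yP_j},\qquad N_x=\#\{j:P_j\ge x\}.$$

We use two classical facts, valid for every paintbox [11, 15]. First, $K_n\sim\Phi_0(n)$ a.s. Second, by Karamata's Tauberian theorem, $n^{-a}\Phi_0(n)\to\Gamma(1-a)L$ is equivalent to $x^aN_x\to L$ as $x\downarrow0$, for $0<a<1$ and $0\le L<\infty$. We also need a standard quantitative version of the first fact.

LEMMA 7. *If $\Phi_0(y)=O(y^\alpha)$ a.s., then $K_{nr}=\Phi_r(n)+O(n^{2\alpha/3})$ a.s. for every $r\ge0$.*

PROOF. Condition on $P$, and let the balls arrive at the epochs of a unit rate Poisson process. For $r\ge1$, the number of colors seen at least $r$ times by time $y$ is nondecreasing in $y$ and is a sum of independent indicators. Its mean is at most $\Phi_0(y)$ and has derivative $r\Phi_r(y)/y=O(y^{\alpha-1})$. By Bernstein's inequality and the Borel–Cantelli lemma, its deviation from the mean at integer times $n$ is a.s. $O(n^{2\alpha/3})$.

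For large $n$, ball $n$ arrives between the times $n\pm\lceil n^{2/3}\rceil$. Over this interval the mean changes by $O(n^{\alpha-1/3})$, which is $O(n^{2\alpha/3})$. The case $r=1$ gives the claim for $K_n$, and differences in $r$ give the rest. □

Set $\gamma_0(z)=-\Gamma(-z)$ and $\gamma_r(z)=\Gamma(r-z)/r!$ for $r\ge1$. For $z=\alpha+i\theta$ these are the Fourier transforms $\int e^{-i\theta y}g_r(y)\,dy$ of

$$g_0(y)=e^{-\alpha y}(1-e^{-e^y}),\qquad g_r(y)=e^{(r-\alpha)y}e^{-e^y}/r!.$$

The functions $g_r$ are positive and smooth, and decay exponentially at $\pm\infty$. Moreover,

$$e^{-\alpha t}\Phi_r(e^t)=B^C*g_r(t).\tag{8}$$

Let $\mathcal Z$ be the set of roots of $\psi(z)=1$ on the line $\operatorname{Re}z=\alpha$. It is $\{\alpha\}$ in the nonarithmetic case, and $\alpha+(2\pi i/d)\mathbb Z$ if $\mathbb G=d\mathbb Z$. We come to the main result.

THEOREM 8. *Assume (2) and $\psi(\alpha)=1$. If $\varphi(\alpha)<\infty$, then for every $r\ge0$,*

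$$K_{nr}=\frac M\beta\sum_{z\in\mathcal Z}\gamma_r(z)\varphi(z)\,n^z+o(n^\alpha)\qquad a.s.\tag{9}$$

*In particular, in the nonarithmetic case, almost surely,*

$$\frac{K_n}{n^\alpha}\to\frac{\Gamma(1-\alpha)\varphi(\alpha)}{\alpha\beta}M,\qquad\frac{K_{nr}}{n^\alpha}\to\frac{\Gamma(r-\alpha)\varphi(\alpha)}{r!\,\beta}M\quad(r\ge1).$$

*If $\varphi(\alpha)=\infty$ and $\beta<\infty$, then $K_n/n^\alpha\to\infty$ a.s. on $\{M>0\}$.*

PROOF. Let $\varphi(\alpha)<\infty$. By Proposition 5 with $D=C$, the second convolution rule and (8),

$$e^{-\alpha t}\Phi_r(e^t)-\frac M\beta\,p_r(t)\to0\quad\text{a.s.},\qquad\text{where }p_r=\lambda*G*g_r.$$

The function $p_r$ is continuous, positive and $\mathbb G$-invariant. Its Fourier coefficient at $\theta$, for $z=\alpha+i\theta\in\mathcal Z$, is $\gamma_r(z)\varphi(z)$. The Fourier series converges absolutely, since the gamma function decays exponentially on vertical lines. Lemma 7 now gives (9).

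For the last assertion, restrict $C$ to $[0,L]$, where its mean is finite by (2). The same argument gives

$$\liminf_{n\to\infty}n^{-\alpha}\Phi_0(n)\ge\frac M\beta\,G[0,L]\,\min_t\lambda*g_0(t).$$

Let $L\to\infty$. □

We turn to the converse. Put $R(x)=x^a\#\{j:Y_j\ge x\}$ and $R^*=\sup_{x>0}R(x)$.

THEOREM 9. *Assume (2), and let $0<a<1$.*

(i) *Suppose $\varphi(a)<\infty$. An $a$-diversity exists if and only if $\psi(a)=1$, $\psi'(a+)>-\infty$, and $\varphi$ vanishes at every nonreal root of $\psi=1$ on the line $\operatorname{Re}z=a$. These conditions are necessary even for convergence of $K_n/n^a$ in distribution to a finite limit which is not identically zero.*

(ii) *Suppose $\varphi(a)=\infty$, $\psi(\alpha)=1$ and $\beta<\infty$. An $a$-diversity exists if and only if $a>\alpha$, $\mathbb E(R^*)^{\alpha/a}<\infty$, and the limit $R(0+)$ exists a.s. and is not identically zero. The diversity is then $\Gamma(1-a)\sum_w\xi_w^aR_w(0+)$.*

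PROOF. (i) Sufficiency follows from Theorem 8 and Lemma 1. For necessity we distinguish three cases.

If $\psi(a)<1$, then $\mathbb E\sum_jP_j^a=\varphi(a)/(1-\psi(a))<\infty$. The function $y^{-a}(1-e^{-y})$ is bounded and vanishes at infinity, so $\Phi_0(n)=o(n^a)$ a.s.

If $1<\psi(a)\le\infty$, modify the split by keeping only the crumbs $X_i\ge\delta$ and merging all the remaining mass into one solid. For small $\delta$ the new rule satisfies (2) and has a Malthusian exponent $a'\in(a,1)$, with finite $\beta$ and $\varphi(a')$. The original paintbox refines the new one, so its $\Phi_0$ is at least as large, by subadditivity of $1-e^{-y}$. By Theorem 8, Lemma 1 and the positivity of $p_0$, we have $K_n/n^a\to\infty$ with positive probability.

Let $\psi(a)=1$. If $\beta=\infty$, then $K_n/n^a\to0$ by (9). Otherwise only the arithmetic case needs attention. Along $n=\lfloor e^{y+kd}\rfloor$, the ratio tends to $Mp_0(y)/\beta$, whose mean is $p_0(y)/\beta$. Convergence in distribution thus forces $p_0$ to be constant. Since $\gamma_0$ has no zeros, this is the stated condition on $\varphi$.

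(ii) Theorem 8 and Lemma 1 exclude $a\le\alpha$. Let $a>\alpha$ and $S=(R^*)^{\alpha/a}$. We have

$$x^aN_x=\sum_w\xi_w^aR_w(x/\xi_w).\tag{10}$$

If $\mathbb ES<\infty$, then $\sum_w\xi_w^aR_w^*<\infty$ a.s., by Lemma 2(i) with $p=a/\alpha$. Dominated convergence in (10) gives sufficiency and the formula for the diversity.

Conversely, if $x^aN_x$ has a finite limit a.s., then $\sup_w\xi_w^\alpha S_w<\infty$ by (10). Proposition 5 and Lemma 2(iii) imply $\mathbb ES<\infty$, so the domination just used is again available. Group the terms $w\ne\varnothing$ in (10) by the first letter of $w$. Each group is a rescaled copy of $x^aN_x$ and so converges, and by domination the sum of the groups converges. Hence the remaining term $R(x)$ converges. The formula for the diversity shows that $R(0+)$ is not identically zero. □

**5. Infinite mean.** We now look for the order of growth when $\beta$ may be infinite. In this section we make the following *regularity assumptions*:

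- $F$ is nonarithmetic, and $M$ is not identically zero;
- $m$ varies regularly at infinity with index $\rho\in[0,1)$;
- if $\rho\ge1/2$, then $F(t,t+1]=O(\bar F(t)/t)$.

For $\rho>0$ the tail $\bar F$ then varies regularly with index $\rho-1$. We refer to [4] for this and other standard properties of regular variation. The strong renewal theorem states that, for $u>0$,

$$m(t)\,U[t-u,t]\to c_\rho u,\qquad c_\rho=\frac1{\Gamma(1-\rho)\Gamma(1+\rho)}.\tag{11}$$

For $\rho=0$ this is Blackwell's theorem and its extension by Uchiyama [19]. For $0<\rho<1/2$ it is due to Erickson [6], following Garsia and Lamperti [9]. For $\rho\ge1/2$ it is the theorem of Doney and of Vatutin and Topchii; see [5], Section 1.4.

By (11), $\ell(t)=m(1+t^+)/m(1)$ is a weight, and we use it from now on. Define

$$Q(t)=\int_{(t/2,\,t]}\frac{\ell(t)}{\ell(t-x)}\,A(dx),\qquad Q^*=\sup_{t\ge0}Q(t).$$

Thus $Q(t)$ measures the relative contribution, at scale $e^{-t}$, of the very small crumbs of the first generation. The criterion for almost sure convergence will be

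$$Q(t)\to0\ \text{ a.s.}\qquad\text{and}\qquad\mathbb E\big[Q^*/\ell(\log^+Q^*)\big]<\infty.\tag{12}$$

Since $Q(t)\le2\int_{(t/2,\infty)}\ell\,dA$, this holds whenever $\int\ell\,dF<\infty$. As $\bar F(t)\le m(t)/t$, condition (12) *always holds for* $\rho<1/2$.

We record three estimates. Put $\zeta=(2/\alpha)\log^+|A|$ and $H(y)=\sum_{0\le k\le y}1/\ell(k)$. By Karamata's theorem $H(y)$ is of order $(1+y)/\ell(y)$, so (3) gives

$$\mathbb E[|A|H(\zeta)]<\infty.\tag{13}$$

If $\rho<1/2$, then $\mathbb EQ(t)\le\ell(t)\bar F(t/2)\le c\ell(t)^2/t$. If $\rho\ge1/2$, the local condition gives $\mathbb EQ(t)\le c\ell(t)^2t^{-2}H(t)\le c\ell(t)/t$ for $t\ge1$. So, for some $\kappa\in(0,1)$,

$$\ell(t)/t+\bar F(t)+\mathbb EQ(t)+\mathbb E[|A|;\zeta>t]=O(t^{-\kappa}),\tag{14}$$

the last term being at most $c/H(t)$ by (13). Finally,

$$\lim_{\delta\downarrow0}\limsup_{t\to\infty}\ \ell(t)\int_{((1-\delta)t,\,t]}\frac{H(t-x)}{\ell(t-x)}\,F(dx)=0.\tag{15}$$

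Indeed, $H/\ell$ varies regularly with index $1-2\rho$. If $\rho<1/2$, bounding the integrand by its supremum shows that the upper limit is at most $c\delta^{1-2\rho}$. If $\rho\ge1/2$, the local condition and Karamata's theorem give $c\delta^{2-2\rho}$. For $\rho>0$, (15) is the condition of Caravenna and Doney [5].

The Choquet–Deny argument no longer identifies the limit. We use instead an exponential supermartingale, in the manner of Freedman [8].

LEMMA 10. *Let $J_w(t)\ge0$ be a function of $t$, $\tau_w$ and the split of $w$, vanishing for $\tau_w>t$. Put $V(t)=\sum_w\mathbb E_w[(J_w(t)\wedge1)^2]$. If $\max_wJ_w(t)\to0$ a.s., then for every $\varepsilon>0$, as $t\to\infty$ through the integers,*

$$\Big|\sum_w\big(J_w(t)-\mathbb E_w[J_w(t)\wedge1]\big)\Big|\le o(1)+t^\varepsilon V(t)\qquad a.s.$$

PROOF. Fix $\delta>0$. Put $b=\min(1,\varepsilon\delta/4)$, $y_w=J_w(t)\wedge b$ and $\theta=\pm(2/\delta)\log t$. For $0\le y\le b$ we have $e^{\theta y}\le1+\theta y+\theta^2t^{\varepsilon/2}y^2$. Hence the partial products of

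$$\exp\{\theta(y_w-\mathbb E_wy_w)-\theta^2t^{\varepsilon/2}\,\mathbb E_wy_w^2\}$$

form a supermartingale. By Markov's inequality, outside an event of probability $2t^{-2}$,

$$\Big|\sum_w(y_w-\mathbb E_wy_w)\Big|\le\delta+|\theta|t^{\varepsilon/2}V(t).$$

Almost surely, for all large integers $t$, this bound holds and $y_w=J_w(t)$ for every $w$. Changing the centering to $\mathbb E_w[J_w(t)\wedge1]$ costs at most $V(t)/b$. As $\delta$ is arbitrary, the lemma follows. □

PROPOSITION 11. *Under the regularity assumptions, $m(t)B[t-u,t]\to c_\rho uM$ in $L^1$ for every $u>0$. If (12) holds, then $m(t)B(t+\cdot)\to c_\rho M\lambda$ vaguely, almost surely.*

PROOF. Let $h(t)=U[t-u,t]$. Then $h=1_{[0,u]}+F*h$, and by (11), for some $t_0>0$,

$$\frac{1(t\ge t_0)}{c\,\ell(t)}\le h(t)\le\frac{c\,1(t\ge0)}{\ell(t)}.\tag{16}$$

Put $T=t^{\kappa/4}$, with $t$ so large that $T<t-u$. Then

$$B[t-u,t]=\sum_{\tau_w>T}\xi_w^\alpha(h-F*h)(t-\tau_w).$$

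Grouping the terms $\xi_w^\alpha h(t-\tau_w)$ according to the parent of $w$, we obtain

$$B[t-u,t]=I(t)+\sum_{\tau_w>T}\xi_w^\alpha(A_w-F)*h(t-\tau_w),\tag{17}$$

where

$$I(t)=\sum_{\tau_w\le T}\xi_w^\alpha\int_{(T-\tau_w,\infty)}h(t-\tau_w-x)\,A_w(dx).$$

*Step 1: the term $I(t)$.* The total mass of the measures integrated in $I(t)$ is $M(T)$. For $x\le\sqrt t$, the quantity $m(t)h(t-\tau_w-x)$ tends uniformly to $c_\rho u$. For $x\le(t-\tau_w)/2$ it is bounded. Using (16) for larger $x$, we get

$$|m(t)I(t)-c_\rho uM(T)|\le o(1)M(T)+cI_1(t)+cI_2(t),$$

where

$$I_1(t)=\sum_{\tau_w\le T}\xi_w^\alpha A_w(\sqrt t,\infty),\qquad I_2(t)=\sum_{\tau_w\le T}\xi_w^\alpha Q_w(t-\tau_w).$$

By (14), the supremum of $I_1$ over $[2^k,2^{k+1}]$ has mean $O(2^{-k\kappa/4})$, so $I_1(t)\to0$ a.s. Also $\mathbb EI_2(t)=O(t^{-3\kappa/4})$. By Lemma 3, $m(t)I(t)\to c_\rho uM$ in probability.

Under (12), the largest term of $I_2(t)$ tends to zero a.s., by Lemma 2(ii) for $Q^*$ and because each $Q_w$ vanishes at infinity. The sum of the $\mathbb E_w$-means of the terms is at most $cB[0,T]t^{-\kappa}$, which is a.s. $O(t^{-3\kappa/4})$ by Proposition 5. This bounds both the centering and $V$ in Lemma 10, so $I_2(t)\to0$ a.s. along the integers. Thus (12) makes the convergence of $m(t)I(t)$ almost sure along the integers.

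*Step 2: the truncated variance.* Let

$$J_w(t)=\ell(t)\,\xi_w^\alpha\,A_w*h(t-\tau_w)\,1(\tau_w>T).$$

Define $V(t)$ as in Lemma 10, and put

$$W(t)=\sum_w\mathbb E_w(J_w(t)-1)^+,\qquad\Lambda_t=\max_{1\le k\le\lceil t\rceil}\ell(k)B[k-1,k].$$

We claim that, for large $t$ and with a deterministic $o(1)$,

$$V(t)\le c\,t^{-\kappa^2/5}\Lambda_t,\qquad W(t)\le o(1)\Lambda_t.\tag{18}$$

In this step and the next, $B$ is held fixed, $A$ is an independent copy, and $\mathbb E$ averages over $A$ only. With $j(s)=\ell(t)e^{-\alpha s}A*h(t-s)$,

$$V(t)=\mathbb E\int_{(T,t]}\ell(t)\,A*h(t-s)\min\{j(s),1/j(s)\}\,B(ds).$$

Since $A*h\le c|A|$, for all sufficiently large $t$ we have

$$s>T\ \text{ and }\ j(s)\ge t^{-2}\quad\Longrightarrow\quad\zeta>s.\tag{19}$$

Let $\Sigma=\{s\in(T,t]:t^{-2}\le j(s)\le t^2\}$. The part of the integral outside $\Sigma$ is at most $c|A|\Lambda_t\ell(t)/t$.

The set $\Sigma$ is short. If $T<s$ and $s+t_0\le s'\le t$, then (16) gives

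$$j(s)\ge e^{\alpha(s'-s)}j(s')/(c\,\ell(t)).$$

So $\Sigma$ has diameter at most $c\log t$, whatever $A$ is. By (19), it is empty unless $\zeta>T$. An interval $[k-1,k]$ containing $s$, with $k\le\lceil t\rceil$, has $B$-mass at most $\Lambda_t/\ell(s)$. Moreover, by (4) and (16),

$$\frac{\ell(t)}{\ell(s)}A*h(t-s)\le c\int_{[0,t]}\frac{\ell(t)}{\ell(t-x)}\,A(dx)\le c(|A|+Q(t)).\tag{20}$$

Covering $\Sigma$ by $c\log t$ such intervals, we find

$$V(t)\le c\Lambda_t\Big\{\frac{\ell(t)}t+\big(\mathbb E[|A|;\zeta>T]+\mathbb EQ(t)\big)\log t\Big\}.$$

The first bound in (18) follows from (14).

*Step 3: the mean lost by truncation.* By (19),

$$W(t)\le\mathbb E\int_{(T,t]}\ell(t)\,A*h(t-s)\,1(s<\zeta)\,B(ds).$$

For $0\le y\le t$, the inequality $\ell(y)\le\ell(k)+\ell(y-k)$ and the monotonicity of $\ell$ give

$$\int_{[0,\zeta\wedge y]}h(y-s)\,B(ds)\le c\Lambda_t\sum_{0\le k\le\zeta\wedge y}\frac1{\ell(k)\ell(y-k)}\le c\Lambda_t\frac{H(\zeta\wedge y)}{\ell(y)}.$$

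Therefore

$$W(t)\le c\Lambda_t\,\mathbb E\Big[1(\zeta>T)\int_{[0,t]}\frac{\ell(t)}{\ell(t-x)}H(\zeta\wedge(t-x))\,A(dx)\Big].$$

By concavity of $\ell$, the range $x\le(1-\delta)t$ contributes at most $\delta^{-1}\mathbb E[|A|H(\zeta);\zeta>T]$ to the expectation. This tends to zero by (13). The remaining range is controlled by (15), and (18) is proved.

*Step 4: conclusion.* By (17),

$$\ell(t)\big(B[t-u,t]-I(t)\big)=\sum_w\big(J_w(t)-\mathbb E_wJ_w(t)\big).\tag{21}$$

Both $V$ and $W$ are linear in $B$, so their means are obtained by substituting $U$ for $B$. Steps 2 and 3 apply equally to $U$, for which $\Lambda_t$ is bounded. Splitting $J_w$ into $J_w\wedge1$ and $(J_w-1)^+$, we see that the $L^1$ norm of (21) is at most $\sqrt{\mathbb EV(t)}+2\mathbb EW(t)\to0$. With Step 1 this gives convergence in probability. The means converge by (11), and $\mathbb EM=1$, so the convergence holds in $L^1$.

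Now assume (12). Use $\ell(t)\le\ell(\tau_w)+\ell(t-\tau_w)$, and apply (20) with $(t-\tau_w,0)$ in place of $(t,s)$. This gives

$$J_w(t)\le c\,\xi_w^\alpha\big(\ell(\tau_w)|A_w|+Q_w^*\big)1(\tau_w>T).$$

By Lemma 2(i) and (ii), $\max_wJ_w(t)\to0$ a.s. Lemma 10 and (18) show that (21) is a.s. $o(1+\Lambda_t)$ along the integers. For $u=1$, Step 1 then yields

$$\ell(t)B[t-1,t]\le O(1)+o(\Lambda_t).$$

Considering the integers at which $\Lambda_t$ increases, we conclude that $\Lambda_t$ is bounded. Hence a.s. $m(t)B[t-u,t]\to c_\rho uM$ along the integers, for all rational $u>0$. By monotonicity the convergence is locally uniform in $u$. Since $m(t+1)\sim m(t)$, vague convergence along the reals follows. □

THEOREM 12. *Assume (2), $\psi(\alpha)=1$, the regularity assumptions, and*

$$\mathbb E\sum_jY_j^\alpha\,m(-\log Y_j)<\infty.$$

*Then, for every $r\ge0$,*

$$\frac{m(\log n)}{n^\alpha}K_{nr}\to\frac{\gamma_r(\alpha)\varphi(\alpha)}{\Gamma(1-\rho)\Gamma(1+\rho)}\,M\qquad\text{in probability}.\tag{22}$$

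*If (12) holds, and in particular whenever $\rho<1/2$, the convergence is almost sure. Conversely, almost sure convergence for $K_n$ implies (12).*

PROOF. The moment condition means that $\int\ell\,dG<\infty$. In particular $\varphi(\alpha)<\infty$, so $\Phi_0(y)=O(y^\alpha)$ a.s. by Proposition 5. By Lemma 7 and (8), it is enough to study $m(t)B^C*g_r(t)$.

Under (12), Proposition 11 shows that $B$ is $\ell$-bounded. Lemma 4 and the convolution rules then give the almost sure limit $c_\rho\varphi(\alpha)\gamma_r(\alpha)M$.

In general, Proposition 11 and dominated convergence give

$$m(t)\,B*G*f(t)\to c_\rho\varphi(\alpha)M\int f\qquad\text{in }L^1$$

for $f\in C_c^1(\mathbb R)$. By (6), $m(t)B^C*f(t)$ has the same limit in probability. Because $\mathbb EB^C=U*G$ is $\ell$-bounded, replacing $g_r$ by a smooth cutoff causes an error which is uniformly small in $L^1$. This proves (22).

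For the converse, let $v(t)=\ell(t)e^{-\alpha t}\Phi_0(e^t)$ for $t\ge0$. If $K_n$ obeys the strong law, then $v(t)\to c'M$ a.s. for some $c'>0$. Since also $\Phi_0(y)\ge1-e^{-y}$, there is $\eta>0$ such that $\mathbb E[v(t)\wedge1]\ge2\eta$ for all $t\ge0$.

Put $t_i=-\log X_i$, and let $v^{(i)}$ and $M^{(i)}$ be the copies of $v$ and $M$ generated by crumb $i$. The crumbs with $t/2<t_i\le t$ contribute to $v(t)$ the amount

$$\widetilde Q(t)=\sum_{t/2<t_i\le t}X_i^\alpha\frac{\ell(t)}{\ell(t-t_i)}\,v^{(i)}(t-t_i).$$

The coefficients here add up to $Q(t)$. A variable in $[0,1]$ with mean at least $2\eta$ is at least $\eta$ with probability at least $\eta$. So, for any $t'$ determined by the first split,

$$\mathbb P\big[\widetilde Q(t')\ge\eta Q(t')\mid\text{first split}\big]\ge\eta.\tag{23}$$

As $Q$ is right-continuous, the times $t'$ below can be chosen rational, and hence measurably.

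Subtracting the contribution of the crumbs with $t_i\le L$ gives

$$\limsup_{t\to\infty}\widetilde Q(t)\le c'\Big(M-\sum_{t_i\le L}X_i^\alpha M^{(i)}\Big).$$

Since $M=\sum_iX_i^\alpha M^{(i)}$, we get $\widetilde Q(t)\to0$ a.s. For any $\varepsilon,L>0$, (23) implies

$$\mathbb P\Big[\sup_{t>L}\widetilde Q(t)\ge\eta\varepsilon\Big]\ge\eta\,\mathbb P\Big[\limsup_{t\to\infty}Q(t)>\varepsilon\Big].$$

Letting $L\to\infty$ proves the first half of (12). In particular $Q^*<\infty$ a.s.

Suppose the second half fails, and fix $y>0$. By Lemma 2(iii) and Proposition 11, a.s. on $\{M>0\}$ there is a first crumb $w$ in our list with $\xi_w^\alpha Q_w^*>y$. Choose $t'$ with $\xi_w^\alpha Q_w(t')>y$. The splits of the descendants of $w$ have not yet been revealed, so (23) applies to the copy $\widetilde Q_w$ generated by $w$. Also $v(\tau_w+t')\ge\xi_w^\alpha\widetilde Q_w(t')$. Thus

$$\mathbb P\Big[\sup_{t\ge0}v(t)\ge\eta y\Big]\ge\eta\,\mathbb P[M>0]$$

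for every $y$, contradicting the almost sure boundedness of $v$. □

We do not determine the order of growth when $M=0$ a.s., or when $m$ or $F$ violates the regularity assumptions.

**6. Some special splittings.** Fix $\alpha\in(0,1)$. In each example we prescribe some crumbs of sizes $e^{-k}$, $k\ge k_0$, with $k_0$ large. We add two deterministic crumbs $x_1,x_2\le2^{-1/\alpha}$, chosen so that $\psi(\alpha)=1$ and $\log x_1/\log x_2$ is irrational. Since $2\cdot2^{-1/\alpha}<1$, a positive mass is left for the solids. Unless stated otherwise, it forms a single solid.

6.1. *Beyond Nerman's condition.* Choose one integer $k\ge k_0$ with probability $q_k$ proportional to $(k\log k)^{-2}$, and produce $\lfloor e^{\alpha k}/2\rfloor$ crumbs of size $e^{-k}$. Then $\beta<\infty$, and Theorem 8 gives a nontrivial strong law. Yet $\psi(z)=\infty$ for every real $z<\alpha$.

Nerman's Condition 5.1 also fails. It asks for a positive, nonincreasing, integrable $g$ with $\mathbb E\sup_t[A(t,\infty)/g(t)]<\infty$. This would give $\sum_kq_k/g(k-1)<\infty$, and so $\sum_k\sqrt{q_k}<\infty$ by the Cauchy–Schwarz inequality, which is false.

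6.2. *The threshold $1/2$.* Let $0<\rho<1$. Independently for each $k\ge k_0$, with probability $1/k$ produce $\lfloor e^{\alpha k}k^{\rho-1}\rfloor$ crumbs of size $e^{-k}$. Then

$$F\{k\}\sim k^{\rho-2},\qquad m(t)\sim\frac{t^\rho}{\rho(1-\rho)},\qquad\mathbb E|A|^2<\infty.$$

All assumptions of Theorem 12 hold. Hence $K_n(\log n)^\rho/n^\alpha$ converges in probability to a positive multiple of $M$, and for $\rho<1/2$ it does so almost surely.

Almost surely, infinitely many sizes $e^{-k}$ occur in the first split, and for these $Q(k)\ge k^{2\rho-1}/c$. So (12) fails for every $\rho\ge1/2$, and the convergence is not almost sure. The threshold in Theorem 12 is therefore exact, even for rules with one solid which satisfy (11).

6.3. *The indeterminate case.* We give two rules with the same $\psi$ and $\varphi$, and with $\beta=\varphi(\alpha)=\infty$, only one of which has an $\alpha$-diversity.

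In both, there are exactly $\lfloor e^{\alpha k}k^{-5/3}\rfloor$ crumbs of size $e^{-k}$ for each $k\ge k_0$. Then $B=U$, $M=1$, and (11) holds with $m(t)\sim ct^{1/3}$. Let $y$ be the mass left for the solids. Choose nonnegative integers

$$n_k\sim2^{\alpha k}k^{-2/3},\qquad\sum_kn_k2^{-k}=1.$$

For instance, take $\lfloor2^{\alpha k}k^{-2/3}\rfloor$ for large $k$ and zero otherwise, and add the binary digits of the deficit.

The first rule produces $n_k$ solids of size $y2^{-k}$ for every $k$. By (8),

$$e^{-\alpha t}\Phi_0(e^t)=y^\alpha\sum_kn_k2^{-\alpha k}\;U*g_0(t-k\log2+\log y).$$

The function $U*g_0$ is bounded, decays exponentially at $-\infty$, and is asymptotic to $ct^{-1/3}$ at $+\infty$. Comparison with a Riemann sum shows that the right side tends to a positive multiple of $\int_0^1x^{-2/3}(1-x)^{-1/3}\,dx$. So an $\alpha$-diversity exists.

The second rule selects one $k$, with probability $n_k2^{-k}$, and cuts the mass $y$ into $2^k$ equal solids. The intensity of solids is unchanged. The variable $S=\sup_xx^\alpha\#\{j:Y_j\ge x\}$ equals $y^\alpha2^{(1-\alpha)k}$ with probability $n_k2^{-k}$. Thus $\mathbb E[S/\ell(\log^+S)]$ diverges like $\sum_kk^{-2/3}k^{-1/3}$. By Lemma 2(iii) and (10), $\sup_xx^\alpha N_x=\infty$ a.s. Since $\Phi_0(1/x)\ge(1-e^{-1})N_x$, we conclude that $\limsup K_n/n^\alpha=\infty$ a.s.

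No condition on $\psi$ and $\varphi$ alone can therefore settle the one case left out of Theorem 8.

## REFERENCES

[1] ALSMEYER, G. and IKSANOV, A. (2009). A log-type moment result for perpetuities and its application to martingales in supercritical branching random walks. *Electron. J. Probab.* **14**. arXiv:0804.0961.

[2] ASMUSSEN, S. and HERING, H. (1983). *Branching Processes*. Birkhäuser, Boston.

[3] ATHREYA, K. B. and KAPLAN, N. (1976). Convergence of the age distribution in the one-dimensional supercritical age-dependent branching process. *Ann. Probab.* **4** 38–50.

[4] BINGHAM, N. H., GOLDIE, C. M. and TEUGELS, J. L. (1987). *Regular Variation*. Cambridge Univ. Press.

[5] CARAVENNA, F. and DONEY, R. (2019). Local large deviations and the strong renewal theorem. *Electron. J. Probab.* **24**. arXiv:1612.07635.

[6] ERICKSON, K. B. (1970). Strong renewal theorems with infinite mean. *Trans. Amer. Math. Soc.* **151** 263–291.

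[7] FELLER, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[8] FREEDMAN, D. A. (1975). On tail probabilities for martingales. *Ann. Probab.* **3** 100–118.

[9] GARSIA, A. and LAMPERTI, J. (1962). A discrete renewal theorem with infinite mean. *Comment. Math. Helv.* **37** 221–234.

[10] GATZOURAS, D. (2000). On the lattice case of an almost-sure renewal theorem for branching random walks. *Adv. in Appl. Probab.* **32** 720–737.

[11] GNEDIN, A., HANSEN, B. and PITMAN, J. (2007). Notes on the occupancy problem with infinitely many boxes: General asymptotics and power laws. *Probab. Surv.* **4** 146–171.

[12] GNEDIN, A. V. and YAKUBOVICH, Y. (2006). Recursive partition structures. *Ann. Probab.* **34**. arXiv:math/0510305.

[13] IKSANOV, A., KOLESKO, K. and MEINERS, M. (2024). Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes. *Ann. Probab.* **52**. arXiv:2109.00867.

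[14] IKSANOV, A. and MEINERS, M. (2015). Rate of convergence in the law of large numbers for supercritical general multi-type branching processes. *Stochastic Process. Appl.* **125**. arXiv:1401.1368.

[15] KARLIN, S. (1967). Central limit theorems for certain infinite urn schemes. *J. Math. Mech.* **17** 373–401.

[16] KOLESKO, K., KOŁODZIEJSKA, A. and MEINERS, M. (2026). Asymptotic fluctuations in supercritical multi-type Crump–Mode–Jagers processes. arXiv:2607.22414.

[17] NERMAN, O. (1981). On the convergence of supercritical general (C-M-J) branching processes. *Z. Wahrsch. Verw. Gebiete* **57** 365–395.

[18] PITMAN, J. (2006). *Combinatorial Stochastic Processes*. Lecture Notes in Math. **1875**. Springer, Berlin.

[19] UCHIYAMA, K. (2020). A renewal theorem for relatively stable variables. *Bull. Lond. Math. Soc.* **52**. arXiv:1911.10889.
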